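\documentclass{article}

\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\1{\mathbf{1}}
\def\L{\mathcal{L}}
\def\A{\mathcal{A}}
\def\taucov{\tau_{\mathrm{cov}}}
\def\tcov{t_{\mathrm{cov}}}
\def\thit{t_{\mathrm{hit}}}
\def\Reff{R_{\mathrm{eff}}}
\newcommand{\laweq}{\stackrel{\mathrm{law}}{=}}

\begin{document}

\title{A short proof of the exponential concentration of cover times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of Zhai's theorem that the cover time of a
  graph is exponentially concentrated around the number of edges times
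  the squared expected maximum of the Gaussian free field.

  The difficult half of the theorem rests on a stochastic domination
  for local times, which Lupu and Zhai obtained by extending the walk
  and the field to the interiors of the edges. We obtain it on the
  original graph from one Gaussian integration by parts. The same
  calculation proves the generalized second Ray-Knight theorem, so no
  isomorphism theorem is assumed.
\end{abstract}

\section{Introduction}

Let $G = (V, E)$ be a finite connected graph with at least two
vertices, in which loops and multiple edges are allowed, and fix
$v_0 \in V$. Run a simple random walk from $v_0$ with independent unit
exponential holding times. Its \emph{cover time} $\taucov$ is the time
at which it discovers the last unvisited vertex.

The size of $\taucov$ is governed by the \emph{Gaussian free field}
(GFF) of $G$. This is the centered Gaussian vector
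$\{\eta_x\}_{x \in V}$ with $\eta_{v_0} = 0$ for which
$\E(\eta_x - \eta_y)^2$ is the effective resistance $\Reff(x, y)$. Our
purpose is to give a simple proof of the following theorem of Zhai
\cite{Z18}, which we state with explicit constants.

\begin{theorem} \label{thm:main}
  Let
  \[ M = \E \max_{x \in V} \eta_x, \qquad R = \max_{x, y \in V} \Reff(x, y). \]
  Then, for every $\lambda \ge 0$,
  \[ \P\left( \Big| \taucov - |E| M^2 \Big| \ge |E| \big( \sqrt{\lambda R} \cdot M + \lambda R \big) \right) \le 5 e^{-\lambda/128}. \]
\end{theorem}

\begin{remark}
  As in \cite{Z18}, the proof covers all electrical networks, with
  $|E|$ replaced by the total edge conductance $m$ of Section
  \ref{sec:prelim}. We have not tried to optimize the constants.
\end{remark}

Write $\tcov$ for the expected cover time from the worst starting
vertex, and $\thit$ for the largest expected hitting time of one vertex
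from another. Integrating the tail bound recovers the estimate of
\cite{Z18} for $\tcov$, which is asymptotically sharp when
$\thit \ll \tcov$.

\begin{corollary} \label{cor:mean}
  There is a universal constant $C$ such that
  \[ \Big| \tcov - |E| M^2 \Big| \le C \sqrt{\frac{\thit}{\tcov}} \cdot |E| M^2. \]
\end{corollary}

The upper tail in Theorem \ref{thm:main} follows from the generalized
second Ray-Knight theorem, which relates the local times of the walk to
the square of a shifted GFF. The lower tail is harder. One wants to say
that if the shifted field is negative somewhere, then the walk has
missed a vertex, but squaring the field erases its sign. The proofs of
Lupu \cite{L16} and Zhai \cite{Z18} recover the sign by an intermediate
value argument along the edges. This requires extending both the field
and the walk to the edges, and showing that the extended local times do
not vanish on the range of the walk.

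We avoid this step. The Ray-Knight theorem holds because a certain
Gaussian average, evaluated along the walk, is a martingale. We observe
that when the square of the field is replaced by the square of its
positive part, the same average is a supermartingale. This gives the
lower tail at once. The argument needs no metric graph, subdivision of
edges, Brownian motion, loop soup or coupling. The results we use
without proof are all textbook facts: Dynkin's formula, the commute
time identity, the covariance formula for the GFF, and concentration of
Gaussian maxima.

\subsection{Related work}

Aldous \cite{A91} showed that $\taucov$ concentrates when
$\thit \ll \tcov$. Ding, Lee, and Peres \cite{DLP12} proved that
$\tcov$ is within a constant factor of $|E|M^2$, and they obtained the
sharp upper bound. Ding \cite{D14} proved exponential concentration for
trees and reduced the general case to a stochastic domination. That
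domination was proved by Lupu \cite{L16} using metric graphs, and
independently by Zhai \cite{Z18} using a discrete approximation of
them. The signed form of the Ray-Knight theorem underlying it was
developed further by Lupu, Sabot, and Tarr\`es \cite{LST19}. Our
passage from local times to cover times follows \cite{DLP12} and
\cite{D14}.

The generalized second Ray-Knight theorem is due to Eisenbaum, Kaspi,
Marcus, Rosen, and Shi \cite{EKMRS00}. Sabot and Tarr\`es \cite{ST16}
proved it with a martingale of the walk and its local times.
Bauerschmidt, Helmuth, and Swan \cite{BHS21} derived it by combining
the generator of this pair with integration by parts, a technique going
back to Brydges, Fr\"ohlich, and Spencer \cite{BFS82}; see also
\cite{B25} for a proof by Gaussian integration by parts. The papers
\cite{ST16} and \cite{BHS21} are the closest to ours in method, and our
proof of the identity is a variant of theirs. What we add is the
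one-sided version of the calculation, which to our knowledge has not
appeared before.

\subsection{Outline}

Section \ref{sec:prelim} fixes notation and records one elementary
lemma about the walk and one about the field. Section
\ref{sec:domination} combines them to prove the Ray-Knight identity and
the stochastic domination together. Theorem \ref{thm:main} is deduced
in Section \ref{sec:cover}, and Corollary \ref{cor:mean} in the
appendix.

\section{Definitions and preliminaries} \label{sec:prelim}

We work on a connected \emph{electrical network}, given by conductances
$c_{xy} = c_{yx} \ge 0$ on a finite set $V$ with $|V| \ge 2$. Put
\[ c_x = \sum_{y \in V} c_{xy}, \qquad m = \frac{1}{2} \sum_{x \in V} c_x, \qquad \Delta f(x) = \sum_{y \in V} c_{xy} \big( f(y) - f(x) \big). \]
For a graph, $c_{xy}$ is the number of edges joining $x$ and $y$, with
each loop counted twice, so that $m = |E|$. Symmetry of the
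conductances gives
\begin{equation} \label{eq:sum-zero}
  \sum_{x \in V} \Delta f(x) = 0 \quad \text{for every } f \in \R^V.
\end{equation}

The random walk $X = \{X_s\}_{s \ge 0}$ starts at $v_0$, is right
continuous, and jumps from $x$ to $y$ at rate $c_{xy}/c_x$. The
\emph{commute time identity} (\cite{LPW09}, Proposition 10.6) says that
the expected time to go from $x$ to $y$ and back is $2m \Reff(x, y)$.

Functions of a real variable act on vectors coordinatewise, as does the
addition of a scalar. We write $r_+ = \max(r, 0)$ and
$r_+^2 = (r_+)^2$.

\subsection{Local times}

The \emph{local times} and the \emph{inverse local time} at $v_0$ are
\[ \L_s(x) = \frac{1}{c_x} \int_0^s \1_{\{X_r = x\}} \, dr, \qquad \tau(t) = \inf \{ s \ge 0 : \L_s(v_0) > t \}. \]
Thus $\sum_x c_x \L_s(x) = s$. By recurrence, $\tau(t)$ is almost
surely finite, and we have $X_{\tau(t)} = v_0$ and
$\L_{\tau(t)}(v_0) = t$.

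For a function $f(x, \ell)$ of a vertex $x$ and a vector
$\ell \in \R^V$, define
\[ \A f(x, \ell) = \Delta f(x, \ell) + \frac{\partial f}{\partial \ell_x}(x, \ell), \]
where $\Delta$ acts on the first argument.

\begin{lemma} \label{lem:stopping}
  Let $t > 0$ and $D = \{ \ell \in [0, \infty)^V : \ell_{v_0} \le t \}$.
  Suppose that $f(x, \cdot)$ is $C^1$ in a neighborhood of $D$ for each
  $x$. If $f$ is bounded below and $\A f \le 0$ on $V \times D$, then
  \[ \E f\big( v_0, \L_{\tau(t)} \big) \le f(v_0, 0). \]
\end{lemma}
\begin{proof}
  While the walk is at $x$, the only local time that changes is
  $\L_s(x)$, and it grows at rate $1/c_x$. Hence the Markov process
  $(X_s, \L_s)$ has generator $c_x^{-1} \A$. Up to time
  $T = \min(n, \tau(t))$, the vector $\L_s$ stays in a compact subset
  of $D$, so Dynkin's formula gives
  \[ \E f(X_T, \L_T) - f(v_0, 0) = \E \int_0^T \frac{\A f(X_s, \L_s)}{c_{X_s}} \, ds \le 0. \]
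  Let $n \to \infty$ and apply Fatou's lemma.
\end{proof}

\subsection{Gaussian free fields}

The GFF $\eta$ has $\eta_{v_0} = 0$, and its other coordinates have
joint density
\[ p(\eta) \propto \exp \bigg( - \frac{1}{4} \sum_{x, y \in V} c_{xy} (\eta_x - \eta_y)^2 \bigg). \]
It satisfies $\E(\eta_x - \eta_y)^2 = \Reff(x, y)$ (\cite{J97}, Theorem
9.20), and in particular $\E \eta_x^2 \le R$ for all $x$. We always
take $\eta$ independent of $X$.

\begin{lemma} \label{lem:parts}
  Let $F : \R^V \to \R$ be a bounded $C^1$ function whose gradient has
  at most linear growth. Let $h \in \R$ and $\varphi = \eta + h$. Then,
  for each $x \in V$,
  \[ \E \big[ \Delta \varphi(x) \, F(\varphi) \big] = - \E \, \partial_x F(\varphi) + \1_{\{x = v_0\}} \frac{d}{dh} \E F(\eta + h). \]
\end{lemma}
\begin{proof}
  For $x \ne v_0$, we have
  $\partial_x p(\eta) = \Delta \eta(x) \, p(\eta) = \Delta \varphi(x) \, p(\eta)$,
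  and the claim is integration by parts in $\eta_x$. Summing these
  identities and using \eqref{eq:sum-zero},
  \[ \E \big[ \Delta \varphi(v_0) \, F(\varphi) \big] = \sum_{x \ne v_0} \E \, \partial_x F(\varphi) = \frac{d}{dh} \E F(\eta + h) - \E \, \partial_{v_0} F(\varphi). \qedhere \]
\end{proof}

We also need the concentration inequality for the maximum of a centered
Gaussian vector with variances at most $R$ (\cite{BLM13}, Theorem 5.8).

\begin{proposition} \label{prop:gaussian}
  For $r \ge 0$, each of the events
  $\{ \max_x \eta_x \ge M + r \sqrt{R} \}$ and
  $\{ \max_x \eta_x \le M - r \sqrt{R} \}$ has probability at most
  $e^{-r^2/2}$.
\end{proposition}

\section{Stochastic domination via a supermartingale} \label{sec:domination}

For random vectors $Y$ and $Z$ in $\R^V$, write $Y \preceq Z$ if
$\E g(Y) \le \E g(Z)$ for every bounded continuous $g$ that is
nondecreasing in each coordinate.

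\begin{theorem} \label{thm:domination}
  For every $t > 0$, as random vectors in $\R^V$,
  \begin{align}
    \L_{\tau(t)} + \tfrac{1}{2} \eta^2 \; &\laweq \; \tfrac{1}{2} \big( \eta + \sqrt{2t} \big)^2, \label{eq:identity} \\
    \L_{\tau(t)} + \tfrac{1}{2} \eta_+^2 \; &\preceq \; \tfrac{1}{2} \big( \eta + \sqrt{2t} \big)_+^2. \label{eq:domination}
  \end{align}
\end{theorem}

The identity \eqref{eq:identity} is the generalized second Ray-Knight
theorem. Dropping the term $\frac12 \eta_+^2$ from
\eqref{eq:domination} gives the domination of Lupu and Zhai
(\cite{Z18}, Theorem 3.1). The form with this term can also be
extracted from the signed couplings of \cite{L16, LST19}, so we claim
novelty only for the proof.

The idea is to interpolate between the two sides. We start with the
field shifted up by $\sqrt{2t}$, and we lower the shift $h$ as the walk
runs, keeping $\frac12 h^2 + \L_s(v_0)$ constant. Test functions are
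weighted by the value of the shifted field at the position of the walk,
divided by $h$. This weight equals $1$ at the beginning and at the end,
when the walk is at $v_0$. In between, it makes the jumps of the walk
produce the term $\Delta \varphi$ of Lemma \ref{lem:parts}.

\begin{proof}
  Take $\psi(r) = \frac12 r^2$ for \eqref{eq:identity} and
  $\psi(r) = \frac12 r_+^2$ for \eqref{eq:domination}. Both functions
  are $C^1$. By mollification, it suffices to consider test functions
  $g : \R^V \to \R$ that are smooth and bounded with bounded gradient,
  and that are nondecreasing in the case of \eqref{eq:domination}. For
  $x \in V$, $\ell \in \R^V$ and $h > 0$, define
  \[ u(x, \ell, h) = \frac{1}{h} \, \E \Big[ \varphi_x \, g\big( \ell + \psi(\varphi) \big) \Big], \qquad \text{where } \varphi = \eta + h. \]
  This is $C^1$ in $(\ell, h)$ by dominated convergence. Since
  $\varphi_{v_0} = h$,
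  \begin{equation} \label{eq:root}
    u(v_0, \ell, h) = \E \, g\big( \ell + \psi(\eta + h) \big).
  \end{equation}

  Fix $\epsilon > 0$, which serves only to keep $h$ away from zero, and
  set
  \[ h(\ell) = \sqrt{\epsilon^2 + 2t - 2\ell_{v_0}}, \qquad f(x, \ell) = u\big( x, \ell, h(\ell) \big). \]
  On the set $D$ of Lemma \ref{lem:stopping} we have
  $\epsilon \le h(\ell) \le \sqrt{\epsilon^2 + 2t}$, so $f$ is bounded
  there. We now compute $\A f$, writing $h$ for $h(\ell)$ and
  $\partial_x g$ for $(\partial_x g)(\ell + \psi(\varphi))$. Lemma
  \ref{lem:parts} with $F(\varphi) = g(\ell + \psi(\varphi))$, together
  with \eqref{eq:root}, gives
  \[ \Delta f(x, \ell) = - \frac{1}{h} \, \E \big[ \psi'(\varphi_x) \, \partial_x g \big] + \frac{\1_{\{x = v_0\}}}{h} \, \frac{\partial u}{\partial h}(v_0, \ell, h). \]
  Since $\partial h / \partial \ell_x = - \1_{\{x = v_0\}} / h$, the
  chain rule gives
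  \[ \frac{\partial f}{\partial \ell_x}(x, \ell) = \frac{1}{h} \, \E \big[ \varphi_x \, \partial_x g \big] - \frac{\1_{\{x = v_0\}}}{h} \, \frac{\partial u}{\partial h}(v_0, \ell, h). \]
  Adding the two equations,
  \begin{equation} \label{eq:drift}
    \A f(x, \ell) = \frac{1}{h} \, \E \Big[ \big( \varphi_x - \psi'(\varphi_x) \big) \, \partial_x g \Big].
  \end{equation}

  If $\psi(r) = \frac12 r^2$, then $r - \psi'(r) = 0$, so $\A f = 0$.
  If $\psi(r) = \frac12 r_+^2$, then
  $r - \psi'(r) = \min(r, 0) \le 0$ and $\partial_x g \ge 0$, so
  $\A f \le 0$. In either case, Lemma \ref{lem:stopping} and
  \eqref{eq:root} yield
  \[ \E \, g\Big( \L_{\tau(t)} + \psi(\eta + \epsilon) \Big) \le \E \, g\Big( \psi\big( \eta + \sqrt{\epsilon^2 + 2t} \big) \Big). \]
  In the first case equality holds, because the lemma also applies to
  $-f$. Letting $\epsilon \to 0$ completes the proof.
\end{proof}

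\section{Application to cover times} \label{sec:cover}

Two short steps remain: we compare $\taucov$ with the inverse local
time, and we show that the inverse local time is concentrated. It is
convenient to parametrize by the shift of the field, so we write
$T_h = \tau(h^2/2)$ for $h > 0$. The first step is the argument of
\cite{DLP12} and \cite{D14}.

\begin{lemma} \label{lem:compare}
  For every $h > 0$,
  \[ \P( \taucov < T_h ) \le \P\Big( \max_x \eta_x < h \Big), \qquad \P( \taucov > T_h ) \le 2 \, \P\Big( \max_x \eta_x \ge h - \sqrt{R} \Big). \]
\end{lemma}
\begin{proof}
  If $\taucov < T_h$, then all local times are positive at time $T_h$.
  Applying \eqref{eq:domination} to
  $g(z) = \min(1, n (\min_x z_x)_+)$ and letting $n \to \infty$, we get
  \[ \P( \taucov < T_h ) \le \P\Big( \min_x \big( \L_{T_h}(x) + \tfrac12 (\eta_x)_+^2 \big) > 0 \Big) \le \P\Big( \min_x \eta_x + h > 0 \Big). \]

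  If $\taucov > T_h$, let $z$ be the first vertex, in some fixed order,
  with $\L_{T_h}(z) = 0$. Given the walk, $\eta_z$ is a centered
  Gaussian of variance at most $R$, so $\eta_z^2 \le R$ with
  conditional probability at least $\frac12$. By \eqref{eq:identity},
  \begin{align*}
    \tfrac12 \, \P( \taucov > T_h ) &\le \P\Big( \min_x \big( \L_{T_h}(x) + \tfrac12 \eta_x^2 \big) \le \tfrac12 R \Big) \\
    &= \P\Big( \min_x |\eta_x + h| \le \sqrt{R} \Big) \le \P\Big( \min_x \eta_x + h \le \sqrt{R} \Big).
  \end{align*}
  Both claims follow, since $-\eta$ has the same law as $\eta$.
\end{proof}

The second step is a version of Lemma 2.1 of \cite{D14}, which was
derived there from the Ray-Knight theorem. We use an exponential
supermartingale instead, which handles the two tails together.

\begin{lemma} \label{lem:clock}
  Let $h, w > 0$. Then $e^{-(w - h)^2/(2R)}$ is an upper bound for
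  $\P(T_h \ge m w^2)$ if $w \ge h$, and for $\P(T_h \le m w^2)$ if
  $w \le h$.
\end{lemma}
\begin{proof}
  Let $H(x)$ be the expected time to hit $v_0$ from $x$, and let
  $K = 2mR$. Then $H(v_0) = 0$, and $0 \le H \le K$ by the commute time
  identity. Conditioning on the first step shows that
  $\Delta H(x) = -c_x$ for $x \ne v_0$. By \eqref{eq:sum-zero}, it
  follows that
  \[ \Delta H(x) = -c_x + 2m \1_{\{x = v_0\}} \quad \text{for all } x \in V. \]
  Set $a = (1 - h/w)/K$ and $b = (w/h - 1)/K$. These have the sign of
  $w - h$ and satisfy $b - a = abK$. Define
  \[ f(x, \ell) = \big( 1 + b H(x) \big) \, e^{q(\ell)}, \qquad q(\ell) = a \sum_{y \in V} c_y \ell_y - 2mb \, \ell_{v_0}. \]
  This function is positive, because $1 + bH(x)$ lies between $1$ and
  $w/h$. Using $H(v_0) = 0$,
  \begin{align*}
    e^{-q(\ell)} \A f(x, \ell) &= b \big( -c_x + 2m \1_{\{x = v_0\}} \big) + \big( 1 + bH(x) \big) \big( a c_x - 2mb \1_{\{x = v_0\}} \big) \\
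    &= ab \, c_x \big( H(x) - K \big) \le 0.
  \end{align*}
  Since $q(\L_{T_h}) = a T_h - m b h^2$, Lemma \ref{lem:stopping} gives
  $\E e^{a T_h} \le e^{m b h^2}$. On either event in the statement we
  have $a T_h \ge a m w^2$. By Markov's inequality, its probability is
  at most
  \[ e^{m (b h^2 - a w^2)} = e^{-m (w - h)^2 / K} = e^{-(w - h)^2/(2R)}. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Let $Y = \sqrt{\taucov / m}$ and $r \ge 0$. Note that $M \ge 0$,
  since $\eta_{v_0} = 0$.

  For the upper tail, take $h = M + (r + 1)\sqrt{R}$ and
  $w = h + r\sqrt{R}$. Lemmas \ref{lem:compare} and \ref{lem:clock} and
  Proposition \ref{prop:gaussian} give
  \[ \P(Y \ge w) \le \P(\taucov > T_h) + \P(T_h \ge m w^2) \le 3 e^{-r^2/2}. \]
  For the lower tail, take $h = M - r\sqrt{R}$ and $w = h - r\sqrt{R}$.
  If $w > 0$, the same three results give
  \[ \P(Y \le w) \le \P(\taucov < T_h) + \P(T_h \le m w^2) \le 2 e^{-r^2/2}. \]
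  If $w \le 0$, then $\P(Y \le w) = 0$. Altogether,
  \begin{equation} \label{eq:sqrt}
    \P\Big( |Y - M| \ge (2r + 1) \sqrt{R} \Big) \le 5 e^{-r^2/2}.
  \end{equation}

  We may assume $\lambda \ge 16$, as otherwise
  $5e^{-\lambda/128} > 1$. Choose $r$ so that
  $2r + 1 = \frac12 \sqrt{\lambda}$; then
  $r \ge \frac18 \sqrt{\lambda}$. By \eqref{eq:sqrt}, outside an event
  of probability at most $5e^{-\lambda/128}$ we have
  $|Y - M| < \frac12 \sqrt{\lambda R}$, and therefore
  \[ \big| \taucov - m M^2 \big| \le m \, |Y - M| \, \big( 2M + |Y - M| \big) < m \big( \sqrt{\lambda R} \cdot M + \lambda R \big). \]
  For a graph $m = |E|$, so this is the theorem.
\end{proof}

\section{Appendix}

\subsection{Proof of Corollary \ref{cor:mean}}

\begin{proof}
  Below, $C_1, C_2, C_3$ are universal constants. Moving the base
  vertex subtracts the same centered random variable from every
  coordinate of $\eta$, so $M$ does not depend on $v_0$. We may
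  therefore take $v_0$ to be the worst starting vertex. For $x, y$ with
  $\Reff(x, y) = R$,
  \[ M \ge \E \max(\eta_x, \eta_y) = \tfrac12 \, \E |\eta_x - \eta_y| = \sqrt{R/(2\pi)}. \]
  Integrating the bound of Theorem \ref{thm:main} now gives
  \[ \big| \tcov - m M^2 \big| \le C_1 m \big( \sqrt{R} \cdot M + R \big) \le C_2 \frac{\sqrt{R}}{M} \cdot m M^2, \]
  and in particular $\tcov \le C_3 m M^2$. The commute time identity
  gives $\thit \ge mR$. Hence $R/M^2 \le C_3 \thit / \tcov$, and
  substituting this in the last display proves the corollary.
\end{proof}

\end{document}
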